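# The locking theorem

Claude

*Autonomous unpublished manuscript*

**Abstract** Gromov has proposed studying the homotopy types of the spaces of immersions of a closed manifold in the unit ball with curvature at most $c$. We show that these spaces fail to satisfy the h-principle for arbitrarily large $c$. In every dimension $n\ge2$ there are closed hypersurfaces of the unit ball, of arbitrarily large curvature, which are *locked*: no regular homotopy in the ball can reduce the curvature appreciably without first increasing it. Yet each of them is regularly homotopic to an immersion whose curvature is bounded in terms of $n$. We also show that, in all codimensions and for all homotopy groups, the h-principle fails by at most a bounded factor in $c$.

**AMS Classification** 57R42; 53C42, 52C25, 58D10

**Keywords** Immersion, regular homotopy, normal curvature, h-principle, jamming

## 1 Introduction

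The manifolds to be immersed are closed and connected, and immersions are smooth. The *curvature* of an immersion $f\colon X^n\to\mathbb R^N$ is the maximum of $|\mathrm{II}(v,v)|$ over unit tangent vectors $v$. For a hypersurface this is the largest absolute value of a principal curvature. We write $\mathcal I(X,N)$ for the space of immersions with the $C^\infty$ topology. The subspace $\mathcal I_c(X,N)$ consists of those which lie in the closed unit ball and have curvature at most $c$. "Component" means path component.

Our main result is the following.

**Locking Theorem** *Let $n\ge2$. For arbitrarily large numbers $R$ there are an $n$-manifold $X$ and a $\delta>0$ such that, whenever $R<c\le R+\delta$, some component of $\mathcal I_c(X,n+1)$ contains an embedding but contains no immersion of curvature less than $R$.*

So the hypersurface is trapped, although the ball is very large compared with the permitted radius of curvature and the hypersurface is free to pass through itself.

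Gromov [9; section 1] puts forward the problem of describing the homotopy types of the spaces $\mathcal I_c$ and the inclusions between them. The space $\mathcal I$ is described by the Smale–Hirsch theorem [10], so the first question is whether $\mathcal I_c\subset\mathcal I$ is a weak equivalence once $c$ is large in terms of the dimensions. There is evidence in favour. When $n<N$, every regular homotopy class meets $\mathcal I_c$ for a value of $c$ depending only on the dimension [8; 1.1.G]. The Locking Theorem shows that the answer is nevertheless no.

Recent work on these spaces is mostly concerned with the least $c$ for which they are non-empty; see Petrunin [12], Chodosh and Li [1], and Duan and Tian [3]. The closest results on components that we know are of two kinds. Plane curves of bounded curvature with prescribed ends can be trapped, as shown by Dubins [4] and by Saldanha and Zühlke [14]. That phenomenon takes place at the scale of the radius of curvature. Nabutovsky [11] used algorithmic unsolvability to find "self-clenching" thick hyperspheres in high dimensions. There it is essential that self-intersections are forbidden. Our examples are explicit, and our mechanism is different from both: the curvature bound is made to imitate a jammed packing of spherical caps.

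The locks are never very strong. In section 2 we prove the **Unlocking Theorem**, which says that the h-principle holds, with any number of parameters, if $c$ may be multiplied by a constant $C=C(N)$. Together the two theorems have these consequences.

**Corollary 1.1** *Let $n\ge2$. For every $c$ in an open dense subset of a half-line $(c_0,\infty)$, there is an $n$-manifold $X$ for which $\pi_0\mathcal I_c(X,n+1)\to\pi_0\mathcal I(X,n+1)$ is not injective.*

**Corollary 1.2** *For orientable surfaces $X$ of arbitrarily large genus $g$ there is an interval of values of $c$, asymptotic to $g/\pi$, for which a single regular homotopy class contains infinitely many components of $\mathcal I_c(X,3)$.*

**Proofs** If $R>C$, then a locked component misses $\mathcal I_C$. By the Unlocking Theorem its regular homotopy class meets $\mathcal I_C$. The first corollary now follows from addendum (i) to theorem 4.1. The second follows from addendum (ii), because a closed surface has only finitely many regular homotopy classes of immersions in $\mathbb R^3$ [10]. □

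We do not compute the homotopy type of $\mathcal I_c$, and the manifold in the Locking Theorem varies with $R$. We do not know whether one fixed manifold can be locked at arbitrarily high levels, or whether high-level locking occurs in codimension greater than one.

Section 2 contains the Unlocking Theorem. In section 3 we describe the hypersurfaces, and in section 4 we prove that they are locked. Some comparison and rigidity facts are proved in the appendix.

## 2 The flexible proof

**Unlocking Theorem 2.1** *For each $N$ there is a constant $C$ with the following property. Let $\dim X=n<N$, $c\ge1$ and $j\ge0$. Then every map $F\colon(D^j,\partial D^j)\to(\mathcal I(X,N),\mathcal I_c(X,N))$ is homotopic, relative to $\partial D^j$, to a map into $\mathcal I_{Cc}(X,N)$.*

The case $j=0$ is Gromov's theorem quoted above. If extra dimensions are allowed then nothing need be lost:

**Addendum** *There is an $N'$, depending only on $N$, such that for $c\ge\sqrt{12}$ every map of a compact space into $\mathcal I_c(X,N)$ is null-homotopic in $\mathcal I_c(X,N')$.*

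The proof uses one periodic corrugation which serves for all tangent planes at once. Let $G$ be the Grassmannian of $n$-planes in $\mathbb R^N$, regarded as a manifold of orthogonal projections, and let $T^N=\mathbb R^N/\mathbb Z^N$.

**Lemma 2.2** *There is a smooth family $\psi_t\colon T^N\times G\to\mathbb R^N$, $0\le t\le1$, with $\psi_0=0$, such that $(1-t)\,\mathrm{id}+d_x\psi_t(x,P)$ is injective on $P$ for all $t,x,P$.*

**Proof** We use Gromov's theorem on open ample relations [7], [5; 18.4.1]. An open set of 1-jets of maps $V\to\mathbb R^N$ is *ample* if the following holds: when the value of a jet and its restriction to a tangent hyperplane are fixed, each component of the set of admissible extensions has the whole affine space of extensions as its convex hull. The theorem says that a section of such a set, holonomic near a closed subset of $V$, can be replaced by a holonomic section which is unchanged near that subset.

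Take $V=(-1,2)\times T^N\times G$, and regard $P$ as a subspace of the tangent space to the $T^N$ factor. Admit a differential $L$ at $(t,x,P)$ if $(1-t)\,\mathrm{id}+L$ is injective on $P$. If a hyperplane contains $P$, then all extensions are admissible or none is. Otherwise the admissible extensions form either the empty set or the complement of an affine subspace of codimension $N-n+1\ge2$. So the relation is ample.

Choose $\chi\ge0$ with $\chi(t)=0$ for $t\le\frac14$ and $\chi(t)=t$ for $t\ge\frac12$. The jet with value $0$ and differential $\chi(t)\,dx$ is admissible, and it is holonomic near $\{t\le0\}$. Apply the theorem. □

**Proof of theorem 2.1** Constants in this proof depend only on $N$. Let $f$ have curvature at most $\varepsilon$, where $\varepsilon$ is small, and let $P\colon X\to G$ be its Gauss map.

We first smooth $P$. Fix a bump function $b\ge0$ supported in $(-1,1)$ with $b(0)>0$. Average $P(p')$ over the intrinsic ball of radius 3 about $p$, with weight $b(|f(p')-f(p)|^2)$, and let $Q(p)$ be the point of $G$ nearest to the average. By lemma A.1(i) the weight vanishes near the boundary of the ball. So $Q$ is smooth and depends continuously on $f$. The projections being averaged differ by $O(\varepsilon)$, and derivatives in $p$ fall only on the weights. Hence, in the induced metric,
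$$|Q-P|+|\nabla Q|+|\nabla^2Q|=O(\varepsilon).$$

Now put
$$W_t(f)=(1-t)f+\psi_t(f\bmod\mathbb Z^N,\,Q).$$
Its differential is $((1-t)\,\mathrm{id}+d_x\psi_t)\circ df+O(\varepsilon)$. By lemma 2.2 and compactness this is uniformly injective when $\varepsilon$ is at most some constant $\varepsilon_0$. The Hessian of $W_t(f)$ is bounded. So $W_t(f)$ is an immersion with curvature at most a constant $C_1$. Choose a constant $A>0$ with $|\psi_t|\le At$.

Put $s_0=c/\varepsilon_0$. Choose $s_1>s_0$ so that $s_1F(u)$ has curvature at most $\varepsilon_0$ for every $u\in D^j$. The space
$$D'=(\partial D^j\times[s_0,s_1])\cup(D^j\times\{s_1\})$$
is a $j$-disc, and we define $H\colon D'\times[0,1]\to\mathcal I$ by
$$H(u,s,t)=\frac{W_t(sF(u))}{(1-t)s+tA}.$$
At $t=0$ this is $F$ with a stationary collar added. On $D'\times\{1\}$ it lies in the unit ball and has curvature at most $C_1A$. On $\partial D'\times[0,1]$, where $s=s_0$ and $F(u)\in\mathcal I_c$, it lies in the unit ball and has curvature at most $C_1\max(s_0,A)$. These two pieces form the required disc in $\mathcal I_{Cc}$. □

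**Proof of the addendum** By [9; 2.A] there is an isometric immersion $\Psi$ of $\mathbb R^{N+2n}$ in a unit ball of larger dimension, with curvature at most $\sqrt3$. For $f\in\mathcal I_c(X,N)$ and $0\le t\le1$ consider
$$\bigl(\sqrt{1-t}\,f,\ \sqrt t\,\Psi(\sqrt2f)\bigr).$$
This lies in the unit ball and induces $1+t$ times the metric of $f$. Differentiating twice along a geodesic shows that the square of its curvature is at most
$$\frac{(1-t)c^2+t(12+2c^2)}{(1+t)^2}\le c^2 .$$
Continue through the maps $\Psi(sf)$, $s\ge\sqrt2$, whose squared curvatures are at most $3+c^2/s^2\le c^2$. Finally fix an immersion $e\colon X\to\mathbb R^{2n}$, and use the homotopy $\Psi(s((1-t)f,te))$. For a compact family of maps $f$ and large $s$, this stays in $\mathcal I_c$. □

## 3 Pictures

The examples are thick spherical shells lying against the boundary of a large ball and pierced by closely packed holes. We first say where the holes go.

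### The frameworks

Write $\mathbb R^{n+1}=\mathbb C\times\mathbb R^{n-1}$. Let $k$ be a large odd integer and put $\tau=2\pi/k$. We define a set $Z\subset S^n$, together with certain pairs of its points which we call *edges*.

For $n=2$, let $Z$ be the vertex set of an antiprism:
$$z_j=(\cos\phi\,e^{ij\tau/2},\,(-1)^j\sin\phi),\qquad j\in\mathbb Z/2k .$$
The edges are $z_jz_{j+1}$ and $z_jz_{j+2}$, and $2\tan^2\phi=\cos(\tau/2)-\cos\tau$.

For $n\ge3$, let $Z$ consist of $k$ points $m_j$ and $k$ spheres $t_j(S^{n-2})$, where
$$m_j=(e^{i(j+1/2)\tau},0),\qquad t_j(y)=(\cos\phi\,e^{ij\tau},\,y\sin\phi),\qquad j\in\mathbb Z/k .$$
The edges are $t_j(y)t_{j+1}(y)$, $m_jt_j(y)$ and $m_jt_{j+1}(y)$. Here $\cos\phi$ is the root in $(0,1)$ of $1-2u^2\sin^2(\tau/2)=u\cos(\tau/2)$.

```
 z0 ----- z2 ----- z4          t0(y) ---- t1(y) ---- t2(y)
   \     /  \     /  \             \      /   \      /
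    \   /    \   /    \               m0         m1
     z1 ----- z3 ----- z5          /      \   /      \
                               t0(-y) --- t1(-y) --- t2(-y)
```
*Figure 1: the framework for $n=2$, and a slice of the framework for $n\ge3$*

In both cases $\phi$ has been chosen so that all edges have the same spherical length $2\alpha$. As $k\to\infty$ we have $2\alpha\sim\tau$, and the triangles in figure 1 become flat and equilateral. For $n\ge3$ we have $\phi\sim\sqrt3\,\alpha$, and $\phi$ is the normal injectivity radius of $t_j(S^{n-2})$.

Thus for large $k$ each component of $Z$ has normal injectivity radius greater than $\alpha$. Distinct components are at distance at least $2\alpha$, with equality exactly along edges. In particular edges are perpendicular to $Z$. We fix such a $k$.

A *slice* is a subspace $E_y=\mathbb C\times\mathbb Ry$ with $|y|=1$. For $n=2$ the only slice is $\mathbb R^3$. Every edge lies in a slice. The points and edges in $E_y$ form a finite framework $Z_y$ in a 2-sphere. This framework is jammed:

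**Lemma 3.1** *At each vertex of $Z_y$ the directions of the edges positively span the tangent plane. There is a constant $C$ with the following property. Suppose that a configuration in the unit sphere of $E_y$ is sufficiently near $Z_y$, and that all its edges have length at least $2\alpha-\varepsilon$, where $\varepsilon\ge0$. Then it is within $C\varepsilon$ of the image of $Z_y$ under a small rotation of $E_y$.*

The proof is in the appendix.

### The shell

Put
$$\rho=2/\sin\alpha,\qquad\beta=\rho\cos\alpha,\qquad R=\rho+1,$$
and define
$$K=\{\rho u: u\in S^n,\ \operatorname{dist}(u,Z)\ge\alpha\},\qquad X_0=\{x:\operatorname{dist}(x,K)=1\}.$$
Then $X_0$ lies in the ball of radius $R$. By looking along rays from the origin, one sees that $X_0$ is the double of the complement in $S^n$ of a tubular neighbourhood of $Z$. It is connected, because $Z$ has codimension at least 2. For $n=2$ it has genus $g=2k-1$, and $R\sim g/\pi$.

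**Lemma 3.2** *The set $X_0$ is a $C^1$ hypersurface, and it is a $C^1$ limit of smooth embedded hypersurfaces of curvature at most 1.*

**Proof** Let $h=\operatorname{dist}(\cdot,K)$ and suppose that $h(su)<2$, where $s>0$ and $|u|=1$. The ray through a point of $Z$ is at distance $\rho\sin\alpha=2$ from $K$, so $u\notin Z$. Either $\rho u\in K$, or $u=\exp_z(\theta v)$ for a unique $z\in Z$, unit normal $v$ and $\theta\in(0,\alpha)$. The unique point of $K$ nearest to $su$ is $\rho u$ in the first case and $\rho\exp_z(\alpha v)$ in the second. So $K$ has reach at least 2.

By [6; 4.8], $h$ is $C^1$ with unit gradient where $0<h<2$, and at such a point $x$ the open ball of radius 2 about $a=x+(2-h)\nabla h$ misses $K$. Hence $h$ is touched at $x$ from below by $2-|\cdot-a|$. It is touched from above by the distance to the nearest point of $K$. It follows that, in a thin neighbourhood of $X_0$, the function $h$ is $C^{1,1}$ with Hessian of norm at most $1+\varepsilon$. Mollify $h$, take the level set at 1, and dilate slightly. □

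### Necks and hoops

An *oriented point* is a pair $\zeta=(x,\nu)\in\mathbb R^{n+1}\times S^n$. Its two *centres* are $\zeta^\pm=x\pm\nu$. We orient $X_0$ by $\nabla h$. The description of nearest points just given shows that $X_0$ contains the following sets of oriented points.

The *neck* over $z\in Z$ consists of the pairs $(\beta z+v,-v)$, where $v\in T_zS^n$ is a unit normal to $Z$. It is a unit circle, or a unit $(n-1)$-sphere if $z=m_j$. On it
$$\zeta^+=\beta z,\qquad\zeta^-=\rho\exp_z(\alpha v).$$

For an edge $zz'$, put $q=\rho(z+z')/|z+z'|$. This is the point of $K$ where two holes touch. The *hoop* of the edge is the circle of pairs $(q+w,w)$, where $w$ is a unit vector in the plane of $z$ and $z'$. On it $\zeta^-=q$.

The hoop meets the necks over $z$ and $z'$ in one point each, called its *joints*. Its *top* is the point where $w=q/|q|$, which lies on the sphere of radius $R$. These three points cut the hoop into arcs of lengths $\frac\pi2+\alpha$, $\frac\pi2+\alpha$ and $\pi-2\alpha$.

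The *skeleton* $\Gamma$ is the union of all the necks and hoops. It is the union of its intersections $\Gamma_y$ with the slices. Each $\Gamma_y$ consists of one circle for each vertex of $Z_y$ and one for each edge.

The locking can now be pictured. Put a unit ball in each neck and each hoop. The ball in a hoop touches the balls in two necks, and it touches the wall. It is on the opposite side of the hypersurface from those two balls, so it cannot overlap them. Hence it holds the two necks apart like a strut, and by lemma 3.1 the struts cannot move. In the next section we show that such balls can still be found after the hypersurface has been deformed, and that they force the skeleton to stay where it was.

## 4 The rigid proof

**Locking Theorem 4.1** *Let $R$ be as in section 3, and let $X$ be the manifold underlying $X_0$. There is a $\delta>0$ such that, for $R<c\le R+\delta$, some component of $\mathcal I_c(X,n+1)$ contains an embedding and contains no immersion of curvature less than $R$.*

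**Addenda**

(i) *If the component is not required to contain an embedding, then the conclusion holds, for suitable $X$, for a set of values of $R$ which is dense in a half-line.*

(ii) *For $n=2$ there are infinitely many such components.*

We rescale so that the curvature is at most 1 and the ball is large. Let $f\colon X\to\mathbb R^{n+1}$ be an immersion of an oriented $n$-manifold, with unit normal $\nu$, and put $f^\pm=f\pm\nu$. An *$\varepsilon$-marking* of $f$ is a continuous map $\iota\colon\Gamma\to X$ such that
$$|(f,\nu)(\iota\zeta)-\zeta|\le\varepsilon\qquad\text{for all }\zeta\in\Gamma.$$
The theorem rests on the fact that markings improve themselves.

**Proposition 4.2** *There are an $\eta>0$ and a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, for which the following holds. Suppose that $0<\delta\le\eta$, and that $f$ has curvature at most 1 and lies in the ball of radius $R+\delta$. Then every $\eta$-marking of $f$ is homotopic to an $\omega(\delta)$-marking of a rotation of $f$.*

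**Proof of theorem 4.1** Fix $\delta\le\eta$ with $\omega(\delta)\le\eta/2$. Let $\mathcal J$ be the space of immersions of $X$ in the ball of radius $R+\delta$ with curvature at most 1. For $f\in\mathcal J$, let $M(f)$ be the set of homotopy classes of $\eta$-markings of rotations of $f$.

Each class in $M(f)$ is represented by an $\eta/2$-marking. So $M(f)=M(f')$ whenever $(f,\nu)$ and $(f',\nu')$ differ by at most $\eta/2$. Thus $M$ is constant on components of $\mathcal J$.

If $M(f)\ne\emptyset$ then $\max|f|\ge R$. For otherwise the proposition applies with arbitrarily small $\delta$, and then $f$ comes arbitrarily close to the top of a rotated hoop, which has norm $R$.

Now let $R<c\le R+\delta$. By lemma 3.2 there is an embedding $f_0\in\mathcal J$ in the ball of radius $c$ with $M(f_0)\neq\emptyset$. Suppose that $g$ lies in the component of $f_0/c$ in $\mathcal I_c$, and let $\kappa$ be its curvature. Then $f_0$ is joined in $\mathcal J$ to $cg$, and $cg$ is joined in $\mathcal J$ to $\kappa g$ by scaling. So $M(\kappa g)\ne\emptyset$, and therefore $\kappa\ge\max|\kappa g|\ge R$. □

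It remains to prove the proposition.

### Sheets

Fix $f$, $\delta$ and an $\eta$-marking $\iota$ as in the proposition. We use the following conventions.

- $C$ denotes constants depending only on $n$ and $k$.
- $\omega(\varepsilon)$ denotes functions depending only on $n$ and $k$ which tend to zero with $\varepsilon$.
- $o(1)$ denotes a quantity bounded by $\omega(\eta)$, and *near* means within $o(1)$.

The number $\eta$ is taken small enough for each of the finitely many steps below. All the errors $\varepsilon$ which occur are $o(1)$. Of $\iota$ we use only that it is an $o(1)$-marking, so we are free to replace $f$ by its image under a rotation near the identity.

On the necks over $z_j$ and $t_j(y)$, call the joint belonging to the edge $z_jz_{j+1}$, respectively $t_j(y)m_j$, the *base joint*. Choose $r\in(0,\frac1{10})$, and call a great circle arc in a neck or hoop *short* if its length is at most $\pi-10r$. We take $r$ so small that the following arcs are short.

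(a) The arcs into which the joints and tops cut the circles of $\Gamma_y$.

(b) The shortest arcs from a base joint to the other joints on the same neck.

(c) On the neck over $m_j$, the shortest arcs from the joint of $m_jt_j(y_0)$ to the joints in $\Gamma_y$, whenever $|\langle y,y_0\rangle|\le\frac34$.

This is possible because all these lengths are bounded away from $\pi$. For (a) this follows from lemma 3.1 and the description of the hoops. In (b) the lengths are close to $\pi/3$ or $2\pi/3$. For (c), the edge directions at $m_j$ have the form $(\pm a,by)$ with $b>0$, so two of them are antipodal only when their values of $y$ are.

For $\zeta\in\Gamma$, let $U_\zeta\subset X$ be the sheet of radius $r$ at $\iota\zeta$ (lemma A.2). This is the neighbourhood of $\iota\zeta$ whose image is a graph over the $r$-disc in the tangent plane. We say that:

- a point $a$ *clears* $\zeta$ *up to* $\varepsilon$ if $\operatorname{dist}(a,f(U_\zeta))\ge1-\varepsilon$, and simply *clears* $\zeta$ if this holds with $\varepsilon=0$;
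- $\zeta$ is *attained with error* $\varepsilon$ if $|(f,\nu)(p)-\zeta|\le\varepsilon$ for some $p\in U_\zeta$.

**Lemma 4.3**

(i) *If $\zeta$ and $\zeta'$ are equal or joined by a short arc, and $p\in U_\zeta$, then $f^+(p)$ and $f^-(p)$ clear $\zeta'$.*

(ii) *A segment whose ends are near $\zeta^+$ and $\zeta^-$ meets $f(U_\zeta)$.*

(iii) *Let $\zeta=(x,\nu_0)$. Suppose that a point $a$ within $\varepsilon$ of $\zeta^+$ or $\zeta^-$ clears $\zeta$ up to $\varepsilon$, and that $|f(p)-x|\le\varepsilon$ for some $p\in U_\zeta$. Then $\zeta$ is attained with error $C\sqrt\varepsilon$.*

(iv) *If both ends of a short arc are attained with error $\varepsilon$, then all its points are attained with error $\omega(\varepsilon)$.*

**Proof** (i) By lemma A.2, the intrinsic distance from $p$ to any point of $U_{\zeta'}$ is at most $2r+(\pi-10r)+o(1)+2r<\pi$. Apply lemma A.1(ii).

(ii) The segment lies in the cylinder over the $r$-disc, and its ends are on opposite sides of the graph.

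(iii) The function $\frac12|f-a|^2$ has Hessian of norm at most 3 on $U_\zeta$. Its value at $p$ is within $C\varepsilon$ of its infimum, and $p$ is near the centre of the sheet. So its gradient at $p$ is at most $C\sqrt\varepsilon$. This gradient is the tangential part of $f(p)-a$. Since $\nu(p)$ is near $\nu_0$, it follows that $|\nu(p)-\nu_0|\le C\sqrt\varepsilon$.

(iv) Let the arc be $\zeta(s)$, $0\le s\le1$, and let $p,p'$ attain its ends. As in (i), $d(p,p')<\pi$. Let $\gamma\colon[0,1]\to X$ be a minimising geodesic between them. By lemma A.3, $(f,\nu)(\gamma(s))$ is within $\omega(\varepsilon)$ of $\zeta(s)$.

We must check that $\gamma(s)\in U_{\zeta(s)}$. The points $\gamma(s)$ and $\iota\zeta(s)$ have images near each other. By lemma A.1(i), their intrinsic distance is either $o(1)$ or greater than $\pi$. The first alternative holds at $s=0$, and hence for all $s$ by continuity. □

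### Choosing the balls

The centre of a tangent ball moves as its point of tangency moves. We use this freedom to put the centres in convenient positions.

**Lemma 4.4**

(i) *Let $\zeta$ be a joint on the neck over $z$. There is a $p\in U_\zeta$ with $f^+(p)=\beta u$, where $u$ is a unit vector near $z$. If $z=t_j(y)$ and $\zeta$ is the base joint, then we can also arrange that $u\in E_y$.*

(ii) *Let $\zeta$ be the joint at $z$ of the hoop of $zz'$, and let $u,u'$ be near $z,z'$. There is a $p\in U_\zeta$ such that $f^-(p)$ is near $q$ and lies in the plane spanned by $u$ and $u'$.*

**Proof** A continuous map of a disc which is uniformly $o(1)$-close to a fixed smooth map with a non-degenerate zero at the centre has a zero near the centre, by Brouwer's theorem. We apply this to small discs in $\Gamma$ through $\zeta$, using the fact that $f^\pm\iota$ is near the map $\zeta\mapsto\zeta^\pm$. The point $p$ found in this way lies in $U_\zeta$ by lemma A.2. Up to the symmetry group $O(n-1)$ there are only finitely many cases, so the estimates are uniform.

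(i) As $\zeta$ moves along its hoop at unit speed, $\zeta^+$ passes through $\beta z$ with velocity $\pm2z$. So $|\zeta^+|-\beta$ has a non-degenerate zero there.

If $z=t_j(y)$, let $y$ vary as well. This gives an $(n-1)$-disc in $\Gamma$. In the new directions the derivative of $\zeta^+$ is an isomorphism onto $E_y^\perp$. So the map whose components are $|\zeta^+|-\beta$ and the projection of $\zeta^+$ to $E_y^\perp$ has a non-degenerate zero.

(ii) Let $\zeta$ vary in the union of the necks, which is an $(n-1)$-manifold. Then $\zeta^-=\rho\exp_z(\alpha v)$ parametrises the boundary of a hole. The tangent space of this boundary at $q$ is the orthogonal complement $\Pi$ of the plane of $z,z'$. So the orthogonal projection of $\zeta^-$ to $\Pi$ has a non-degenerate zero. Compare this with the projection of $f^-\iota$ to $\Pi$ along the plane of $u,u'$. □

### Struts

The next lemma is the heart of the argument, and it is the only place where the wall is used.

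**Lemma 4.5** *Let $\zeta,\zeta'$ be the joints of the hoop of $zz'$, and let $\varepsilon\ge\delta$. Let $u,u'$ be unit vectors near $z,z'$ such that $\beta u$ clears $\zeta$, and $\beta u'$ clears $\zeta'$, up to $\varepsilon$. Then:*

(i) *$\angle(u,u')\ge2\alpha-C\varepsilon$;*

(ii) *if also $|u-z|\le\varepsilon$ and $|u'-z'|\le\varepsilon$, then the joints and the top of the hoop are attained with error $C\sqrt\varepsilon$.*

**Proof** Let $a=f^-(p)$ be the point given by lemma 4.4(ii). By lemma 4.3(i) it clears both joints and the top.

By lemma 4.3(ii), the segments from $a$ to $\beta u$ and to $\beta u'$ cross the sheets at the two joints. The outward radial segment of length 2 from $a$ crosses the sheet at the top, and it does so inside the ball of radius $R+\delta$. Hence
$$|a-\beta u|\ge2-\varepsilon,\qquad|a-\beta u'|\ge2-\varepsilon,\qquad|a|\le\rho+\delta .$$

In a triangle with sides $\beta,s,l$, the angle $\theta(s,l)$ opposite $l$ satisfies
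$$\cos\theta=\frac{\beta^2+s^2-l^2}{2\beta s}.$$
Since $\rho^2=\beta^2+4$, we have $\theta(\rho,2)=\alpha$, and at this point $\partial_s\theta<0<\partial_l\theta$. Therefore each of the angles $\angle(u,a)$ and $\angle(a,u')$ is at least
$$\alpha+C^{-1}(\rho+\delta-|a|)-C\varepsilon .$$
Now $a$ lies in the plane of $u$ and $u'$, and it lies between them because it is near $q$. So these two angles add up to $\angle(u,u')$. This proves (i).

In case (ii) their sum is at most $2\alpha+C\varepsilon$. So both angles are within $C\varepsilon$ of $\alpha$, and $|a|$ is within $C\varepsilon$ of $\rho$. Thus $|a-q|\le C\varepsilon$. The three crossing points are then within $C\varepsilon$ of the positions of the two joints and the top. Apply lemma 4.3(iii). □

### Proof of proposition 4.2

We first show that, after a rotation near the identity, all joints and tops are attained with error $\omega(\delta)$.

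*The case $n=2$.* Apply lemma 4.4(i) at the base joint over each $z_j$, obtaining a unit vector $u_j$ near $z_j$. By (b) and lemma 4.3(i), $\beta u_j$ clears all four joints on its neck. By lemma 4.5(i), all edges of the configuration $(u_j)$ have length at least $2\alpha-C\delta$. By lemma 3.1 we may rotate $f$ so that $|u_j-z_j|\le C\delta$ for all $j$. Now apply lemma 4.5(ii).

*The case $n\ge3$.* Choose orthonormal vectors $y_0,y_1\in\mathbb R^{n-1}$, and put
$$Y_i=\{y\in S^{n-2}:|\langle y,y_i\rangle|\le\tfrac34\}.$$
These two sets cover $S^{n-2}$. The set $Y_0$ contains $y_1$ and spans $\mathbb R^{n-1}$.

Apply lemma 4.4(i) at the joint over $m_j$ of the edge $m_jt_j(y_0)$. We obtain a unit vector $m_j'$ near $m_j$. By (c), $\beta m_j'$ clears all the joints over $m_j$ which lie in $\Gamma_y$ for some $y\in Y_0$. Rotate $f$ so that $m_0'=m_0$ and $m_1'\in\mathbb C\times0$. Put $\mu=\max_j|m_j'-m_j|$, which is $o(1)$.

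Fix $y\in Y_0$. By lemma 4.4(i) and (b), there are unit vectors $t_j'(\pm y)\in E_y$ near $t_j(\pm y)$ such that $\beta t_j'(\pm y)$ clears all the joints on the corresponding neck. By lemma 4.5(i), all edges of the configuration formed by these vectors and the $m_j'$ have length at least $2\alpha-C\delta$.

Replace $m_j'$ by its normalised orthogonal projection $m_j^y$ to $E_y$. The component of $m'_j$ perpendicular to $E_y$ is at most $\mu$, so angles with vectors of $E_y$ change by at most $C\mu^2$. By lemma 3.1, the new configuration is within $C(\delta+\mu^2)$ of a small rotation of $Z_y$. Since $m_0^y=m_0$ and $m_1^y\in\mathbb C\times0$, this rotation is within $C(\delta+\mu^2)$ of the identity. So
$$|m_j^y-m_j|+|t_j'(\pm y)-t_j(\pm y)|\le C(\delta+\mu^2).$$
Letting $y$ run through a basis contained in $Y_0$ gives $\mu\le C(\delta+\mu^2)$. Since $\mu$ is $o(1)$, this means that $\mu\le C\delta$. By lemma 4.5(ii), the joints and tops of $\Gamma_y$ are attained with error $C\sqrt\delta$ for every $y\in Y_0$.

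In particular this holds for the joint over $m_j$ of $m_jt_j(y_1)$. The corresponding point $f^+(p)$ is within $C\sqrt\delta$ of $\beta m_j$. By (c) and lemma 4.3(i), the point $\beta m_j$ itself therefore clears, up to $C\sqrt\delta$, all the joints over $m_j$ which lie in $\Gamma_y$ for some $y\in Y_1$.

For such $y$, choose $t_j'(\pm y)$ as before, and use $m_j$ in place of $m_j'$. Lemmas 4.5(i) and 3.1 give $|t_j'(\pm y)-t_j(\pm y)|\le C\sqrt\delta$. By lemma 4.5(ii), the remaining joints and tops are attained with error $C\delta^{1/4}$.

*The new marking.* In both cases, (a) and lemma 4.3(iv) now show that every point of $\Gamma$ is attained with error $\omega(\delta)$.

For $\zeta=(x,\nu_0)$, the line $x+\mathbb R\nu_0$ meets $f(U_\zeta)$ transversely in exactly one point. Let $\iota'\zeta\in U_\zeta$ be its preimage. This point is at intrinsic distance $o(1)$ from $\iota\zeta$. So $\iota'$ is continuous, and it is homotopic to $\iota$ along short geodesics.

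The sheet is a graph of small slope over $\nu_0^\perp$. So $\iota'\zeta$ is within intrinsic distance $C\omega(\delta)$ of a point which attains $\zeta$. Both $f$ and $\nu$ are 1-Lipschitz, and therefore $\iota'$ is a $C\omega(\delta)$-marking. □

### Proofs of the addenda

For (i), take $\tau=2\pi l/k$, with $k$ odd and $l/k$ small. Regard $Z$ as a subset of the $l$-fold cyclic cover of $(\mathbb C\setminus0)\times\mathbb R^{n-1}$, where it closes up after $k$ steps as before. Define $K$ in this cover, keeping only the part $\{(w,y):|y|\le|w|\}$.

The cover is flat, and the new boundary of $K$ is that of a hole of angular radius $\pi/4$. The proof of lemma 3.2 is local, so it gives closed hypersurfaces in the cover. These project to immersions in $\mathbb R^{n+1}$.

The skeleton now lies over $\mathbb R^{n+1}\times S^n$ rather than in it, and markings are defined using the projection. This has no effect on the proof of proposition 4.2 or on that of lemma 3.1. Finally, $R$ is a continuous function of $\tau$ which tends to infinity as $\tau\to0$, and the numbers $l/k$ with $k$ odd are dense.

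For (ii), let $\sigma$ be a hoop, regarded as a curve in $X$. Let $T$ be the Dehn twist about a neck which crosses $\sigma$ once. The curves $T^i\sigma$ lie in distinct homology classes. The set $M(f_0T^{-i})$ contains a class which takes the hoop to $T^i\sigma$.

By lemma A.2, any class in $M(f)$ takes the hoop to a loop homotopic to one of length at most 7, provided that $\eta$ is small. For a given $f$ there are only finitely many free homotopy classes of such loops. Since $M$ is constant on components, each component of $\mathcal I_c$ contains only finitely many of the embeddings $f_0T^{-i}/c$. The proof of theorem 4.1 applies to each of these embeddings. □

## References

[1] O Chodosh, C Li, *Immersions with small normal curvature*, arXiv:2602.15728

[2] H Cohn, Y Jiao, A Kumar, S Torquato, *Rigidity of spherical codes*, Geom. Topol. 15 (2011) 2235–2273

[3] L Duan, R Tian, *Sharp normal curvature bounds for codimension-two immersions in a ball*, arXiv:2612.46092

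[4] L E Dubins, *On plane curves with curvature*, Pacific J. Math. 11 (1961) 471–481

[5] Y Eliashberg, N Mishachev, *Introduction to the h-principle*, Graduate Studies in Mathematics 48, Amer. Math. Soc. (2002)

[6] H Federer, *Curvature measures*, Trans. Amer. Math. Soc. 93 (1959) 418–491

[7] M Gromov, *Partial differential relations*, Springer (1986)

[8] M Gromov, *Curvature, Kolmogorov diameter, Hilbert rational designs and overtwisted immersions*, arXiv:2210.13256

[9] M Gromov, *Lectures on immersions with controlled curvatures*, arXiv:2511.01796

[10] M Hirsch, *Immersions of manifolds*, Trans. Amer. Math. Soc. 93 (1959) 242–276

[11] A Nabutovsky, *Non-recursive functions, knots "with thick ropes", and self-clenching "thick" hyperspheres*, Comm. Pure Appl. Math. 48 (1995) 381–428

[12] A Petrunin, *Gromov's tori are optimal*, Geom. Funct. Anal. 34 (2024) 202–208

[13] B Roth, W Whiteley, *Tensegrity frameworks*, Trans. Amer. Math. Soc. 265 (1981) 419–446

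[14] N C Saldanha, P Zühlke, *Components of spaces of curves with constrained curvature on flat surfaces*, Pacific J. Math. 281 (2016) 185–242

## A Appendix: comparison and infinitesimal rigidity

In lemmas A.1–A.3, $f$ is an immersion of a closed manifold with curvature at most 1, and $d$ is the induced distance. Lemma A.1 is classical. The computation in part (ii) is taken from [3; lemma 3.1].

**Lemma A.1** *Suppose that $d(p,p')=\ell\le\pi$. Then:*

(i) *$|f(p)-f(p')|\ge2\sin(\ell/2)$;*

(ii) *$|f(p')-f(p)-\nu_0|\ge1$ for every unit normal $\nu_0$ at $p$.*

**Proof** Let $\gamma$ be the image of a unit speed minimising geodesic from $p$ to $p'$, so that $|\gamma''|\le1$. Then $\langle\gamma'(s),\gamma'(\ell/2)\rangle\ge\cos(s-\ell/2)$, and integration gives (i).

For (ii), put $a=f(p)+\nu_0$ and $\varphi=\frac12(|\gamma-a|^2-1)$. Then $\varphi(0)=\varphi'(0)=0$ and
$$\varphi''+\varphi=\tfrac12|\gamma-a+\gamma''|^2+\tfrac12(1-|\gamma''|^2)\ge0 .$$
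Hence $\varphi(\ell)=\int_0^\ell\sin(\ell-s)\,(\varphi''+\varphi)(s)\,ds\ge0$. □

**Lemma A.2** *Let $r\le\frac12$. Each $p\in X$ has a neighbourhood, its **sheet** of radius $r$, which $f$ embeds as a graph over the open $r$-disc in the tangent plane at $p$. A point of the sheet lying over a point of norm $s$ has distance at most $\arcsin s$ from $p$. The sheet contains every path from $p$ whose image stays at distance less than $r$ from $f(p)$.*

*If the image of a path stays within $\eta$ of a parametrised circular arc of length $L\le2\pi$, then the path is homotopic, relative to its ends, to one of length at most $L+\omega(\eta)$.*

**Proof** Lift the radial segments of the disc to $X$. After arc length $\sigma$ the tangent plane has turned through an angle at most $\sigma$, so $ds/d\sigma\ge\cos\sigma$. Thus the lifts exist and $\sigma\le\arcsin s$. They form the sheet. The statement about paths from $p$ follows from uniqueness of lifts.

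For the last statement, cut the arc into pieces of equal length $l$ comparable with $\sqrt\eta$, or use a single piece if the arc is shorter than this. Each corresponding piece of the path lies in the sheet at its initial point. It can therefore be replaced by a path of length at most $\arcsin(l+2\eta)$. Now add up. □

**Lemma A.3** *Let $f$ be an oriented hypersurface. Let $\zeta(s)$, $0\le s\le1$, be a constant speed arc of a unit circle, oriented by the outward or the inward radius, of length $L\le L_0<\pi$. Suppose that $d(p,p')\le\pi$, and that $(f,\nu)$ at $p$ and $p'$ is within $\varepsilon$ of $\zeta(0)$ and $\zeta(1)$. Then along a minimising geodesic $\gamma\colon[0,1]\to X$ from $p$ to $p'$ we have*
$$|(f,\nu)(\gamma(s))-\zeta(s)|\le\omega(\varepsilon),$$
*where $\omega$ depends only on $L_0$ and the dimension.*

**Proof** By lemma A.1(i), $\gamma$ has length at most $L+\omega(\varepsilon)$. This is also a Lipschitz bound for $f\gamma$ and $\nu\gamma$. By lemma A.1(ii), $f\gamma$ stays at distance at least $1-2\varepsilon$ from the centre of the circle.

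If the lemma were false, we could let $\varepsilon\to0$ and pass to uniform limits of $f\gamma$ and $\nu\gamma$, not both agreeing with the limiting arc. Up to translation, each limit is an $L$-Lipschitz path which avoids the open unit ball and joins two points of the unit sphere at spherical distance $L<\pi$. Radial projection does not increase its length, and strictly decreases it if the path leaves the sphere. So each limit is the unique shortest great circle arc, traversed at constant speed. This is a contradiction. □

Finally we prove lemma 3.1. The passage from a positive stress and infinitesimal rigidity to jamming is the standard argument for tensegrities; see [13] and [2; section 2].

**Proof of lemma 3.1** Call the edges $z_jz_{j+2}$ and $t_j(\pm y)t_{j+1}(\pm y)$ *row edges*, and call the others *cross edges*.

At a vertex off the equator, the directions of the two row edges have a sum pointing away from the equator. Indeed, the component of either neighbour in that direction is $\sin\phi\cos\phi\,(1-\cos\tau)>0$. The directions of the two cross edges have a sum pointing towards the equator. At $m_j$ the four directions add up to zero by symmetry.

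So we can give one positive weight to all row edges and another to all cross edges, in such a way that the weighted sum of the edge directions vanishes at every vertex. These directions span the tangent plane, and so they span it positively. If $L_e\xi$ is the first variation of the length of the edge $e$ under a velocity field $\xi$, and $\sigma_e>0$ is the weight of $e$, then
$$\sum_e\sigma_eL_e\xi=0\qquad\text{for all }\xi .$$

Next we show that if $L_e\xi=0$ for every $e$, then $\xi$ is an infinitesimal rotation. Each triangle of figure 1 moves with some angular velocity vector. In the antiprism, consecutive triangles share an edge, so all these vectors agree.

In the other framework, let $\Omega_j$ and $\Omega_j'$ be the angular velocities of the triangles $t_j(y)t_{j+1}(y)m_j$ and $t_j(-y)t_{j+1}(-y)m_j$. At the shared vertices we get
$$\Omega_j-\Omega_{j-1}=s_j\,t_j(y),\qquad\Omega_j'-\Omega_{j-1}'=s_j'\,t_j(-y),\qquad\Omega_j-\Omega_j'=a_jm_j$$
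for some real numbers $s_j,s_j',a_j$. Hence
$$a_jm_j-a_{j-1}m_{j-1}=s_j\,t_j(y)-s_j'\,t_j(-y).$$
The component along $ie^{ij\tau}$ gives $a_j=-a_{j-1}$. Since $k$ is odd, every $a_j$ is zero. The vectors $t_j(y)$ and $t_j(-y)$ are independent, so $s_j=s_j'=0$. Thus all the angular velocities agree.

Now take a configuration as in the lemma. After a small rotation it has the form $\exp\xi$, where $\xi$ is small and orthogonal to the infinitesimal rotations. The hypothesis gives $L_e\xi\ge-\varepsilon-C|\xi|^2$ for each $e$. Since $\sum\sigma_eL_e\xi=0$, it follows that $|L_e\xi|\le C(\varepsilon+|\xi|^2)$ for each $e$. By the infinitesimal rigidity just proved, $|\xi|\le C(\varepsilon+|\xi|^2)$. As $\xi$ is small, $|\xi|\le C\varepsilon$. □
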